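\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Probn}{\mathbb{P}_n}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[A short proof for the MLE of the GEV]{A short proof of the asymptotic
normality of the maximum likelihood estimator for the Generalized
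Extreme-Value distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The maximum likelihood estimator for the three-parameter Generalized
Extreme-Value (GEV) distribution is asymptotically normal whenever the shape
parameter exceeds $-1/2$. Because the support moves with the parameter, the
known proofs are long. We give a short, self-contained one, which is the same
for all signs of the shape parameter and needs neither empirical process theory
nor differentiability in quadratic mean. It rests on a one-sided quadratic
expansion of the log-likelihood, obtained from Cauchy's inequalities on a ball
whose radius depends on the observation.
\end{abstract}

\maketitle

\section{Introduction}

The textbook treatment of maximum likelihood expands the log-likelihood on a
fixed neighbourhood of the true parameter. If the support moves with the
parameter, the log-likelihood of a large sample may take the value $-\infty$ in
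every such neighbourhood. This happens for the Generalized Extreme-Value (GEV)
family, the standard model for block maxima. For
$\theta = (\gamma,\mu,\sigma) \in \R \times \R \times (0,\infty)$, the GEV law
is concentrated on the interval
$S_\theta = \{ x \in \R : \sigma + \gamma(x-\mu) > 0 \}$ and has distribution
function
\begin{equation}
\label{eq:GEV}
  G_\theta(x)
  = \exp \biggl\{ - \Bigl( 1 + \gamma \, \frac{x-\mu}{\sigma} \Bigr)^{-1/\gamma} \biggr\},
  \qquad x \in S_\theta,
\end{equation}
where the power is read as $e^{-(x-\mu)/\sigma}$ if $\gamma = 0$.

The Fisher information of the family was calculated by \citet{PW80}.
\citet{Smi85} studied the maximum likelihood estimator in a class of models with
an unknown endpoint, which covers the GEV with $\gamma < 0$, and \citet{Dom15}
proved consistency for $\gamma > -1$.

Asymptotic normality on the whole range $\gamma > -1/2$ is the main theorem of
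\citet[Proposition~3.3]{BS17}, who also pointed to an unproved uniformity claim
in Smith's argument. Their proof establishes differentiability in quadratic
mean, obtains the rate of convergence from a modified criterion function, and
finds the limit law through a truncated empirical process and bracketing
entropy. Two Lipschitz conditions are needed. Each is verified separately for
positive, negative and zero shape, on several subintervals of the support.

A different route is taken by \citet{DF19}, in the harder setting of block
maxima that are only approximately GEV. From bounds on the derivatives of the
log-density and an expansion of the empirical quantile process, they show that
the Hessian converges uniformly on shrinking balls. This yields an
asymptotically normal root of the likelihood equations, unique within those
balls. \citet{ZS22} build on the earlier results, and on a study of the Hessian,
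to show that the local maximizer is unique and global. For extensions of the
likelihood theory to time series, see \citet{CPR25}.

We give a short proof of the theorem of B\"ucher and Segers, with the asymptotic
linear expansion and the strong consistency included. The main observation is
that, except at one explicit parameter value, only an \emph{upper} bound on the
log-likelihood is required. For a single observation $x$, such a bound comes
from the Taylor series as long as $\theta$ is within a distance $1/\rho(x)$ of
the true value, for a suitable function $\rho$. Beyond that distance, it follows
from the mere boundedness of the density. The resulting inequality is averaged
with the ordinary law of large numbers, and it gives the rate and the limit law
at once. For the GEV family, one formula for $\rho$ serves for all shapes, and
no derivative of the log-density has to be calculated.

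Several ingredients are borrowed. Consistency is proved by the method of
\citet{Wal49}, as in \citet{Dom15}. Comparing an M-estimator with the maximizer
of an approximating quadratic is a standard device; see
\citet[Chapter~VII]{Pol84} and \citet[Theorem~5.23]{vdV98}. Analyticity in the
parameter is used to control log-likelihoods by \citet{Sko90} and \citet{Wat09}.
Neighbourhoods that depend on the observation occur in Appendix~E of
\citet{BS17}, and so does the fact that changes of order $n^{-1/2}$ in the
parameter are unlikely to push an observation out of the support. What we have
not found elsewhere is the one-sided bound \eqref{eq:key} and its verification
through Lemma~\ref{lem:ext}.

Like \citet{BS17}, we assume that the sample is drawn from the model itself and
that the likelihood is maximized over a compact set. Their two auxiliary
results, a general criterion and differentiability in quadratic mean
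(Propositions~2.1 and~3.2 there), are neither used nor reproved.

Section~\ref{sec:mle} states a result for general parametric models, which is
proved in Appendix~\ref{app:mle}. Section~\ref{sec:GEV} applies it to the GEV
family, with the help of three lemmas in Appendix~\ref{app:GEV}. The Generalized
Pareto family is treated in Section~\ref{sec:GP}.

\section{Maximum likelihood estimator under a one-sided expansion}
\label{sec:mle}

Consider probability densities $p_\theta$ with respect to a common measure,
indexed by $\theta \in \Theta \subset \R^k$. Put
$S_\theta = \{ x : p_\theta(x) > 0 \}$ and
$\ell_\theta = \log p_\theta \in [-\infty,\infty)$. The observations
$X_1, X_2, \ldots$ are independent with density $p_{\theta_0}$ and law $P$. We
write $Pf = \int f \, \diff P$ and $\Probn f = n^{-1} \sum_{i=1}^n f(X_i)$. A
maximum likelihood estimator over $\Theta$ is a measurable maximizer
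$\hat\theta_n$ of $\theta \mapsto \Probn \ell_\theta$ on $\Theta$. The symbol
$\norm{\,\cdot\,}$ stands for the Euclidean norm on $\R^k$ and $\C^k$ and for
the operator norm of a matrix.

Given a function $\rho : S_{\theta_0} \to [1,\infty)$, attach to every
$x \in S_{\theta_0}$ the complex ball
\[
  B(x) = \{ \theta \in \C^k : \norm{\theta - \theta_0} < 2/\rho(x) \}.
\]
Suppose that $f$ is holomorphic on $B(x)$ and that $\abs{f} \le m$. Let
$h \in \R^k \setminus \{0\}$ and $s = \rho(x) \norm{h}$. The function
$t \mapsto f(\theta_0 + th)$ is holomorphic on the disc $\abs{t} < 2/s$, so its
Taylor coefficients at $0$ satisfy Cauchy's inequalities,
\begin{equation}
\label{eq:cauchy}
  \abs{c_j} \le m \, (s/2)^j, \qquad j = 0, 1, 2, \ldots
\end{equation}
If $f$ is real at real points near $\theta_0$, the cases $j = 1$ and $j = 2$
show that its gradient and Hessian at $\theta_0$ satisfy
\begin{equation}
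\label{eq:deriv}
  \norm{\dot f} \le m \, \rho(x)/2, \qquad \norm{\ddot f} \le m \, \rho(x)^2/2.
\end{equation}

\begin{proposition}
\label{prop:mle}
Let $\theta_0$ be an interior point of $\Theta$ and let $\hat\theta_n$ be a
maximum likelihood estimator over $\Theta$. Suppose that there are measurable
functions $b, \rho : S_{\theta_0} \to [1,\infty)$ with
$P(b^2 \rho^2) < \infty$ such that the following conditions hold.
\begin{enumerate}[(a)]
\item
For every $x \in S_{\theta_0}$, the function
$\theta \mapsto \ell_\theta(x) - \ell_{\theta_0}(x)$ on $\Theta \cap B(x)$ is
the restriction of a holomorphic function on $B(x)$ of modulus at most $b(x)$.
\item
For every $x \in S_{\theta_0}$ and every $\theta \in \Theta$, we have
$\ell_\theta(x) - \ell_{\theta_0}(x) \le b(x)$.
\item
The gradient $\dot\ell_{\theta_0}$ and the Hessian $\ddot\ell_{\theta_0}$ of
$\theta \mapsto \ell_\theta$ at $\theta_0$ satisfy $P \dot\ell_{\theta_0} = 0$
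and $P \ddot\ell_{\theta_0} = -I_{\theta_0}$, and the matrix
$I_{\theta_0} = P \dot\ell_{\theta_0} \dot\ell_{\theta_0}^T$ is non-singular.
\item
$\hat\theta_n \to \theta_0$ in probability.
\end{enumerate}
Then, as $n \to \infty$,
\begin{equation}
\label{eq:an}
  \sqrt{n} (\hat\theta_n - \theta_0)
  = I_{\theta_0}^{-1} \frac{1}{\sqrt n} \sum_{i=1}^n \dot\ell_{\theta_0}(X_i) + o_\Prob(1)
  \dto N_k(0, I_{\theta_0}^{-1}).
\end{equation}
\end{proposition}

By (a) and \eqref{eq:deriv}, the gradient is square-integrable and the Hessian
is integrable, so the integrals in (c) exist. Condition~(a) implies that
$x \in S_\theta$ for all $\theta \in \Theta \cap B(x)$. Outside $B(x)$, nothing
is asked beyond the upper bound~(b). No rate of convergence is assumed.

\subsection*{The role of the upper bound}

For $x \in S_{\theta_0}$ and $\theta_0 + h \in \Theta$, consider the remainder
\[
  R(h,x)
  = \ell_{\theta_0+h}(x) - \ell_{\theta_0}(x)
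  - h^T \dot\ell_{\theta_0}(x) - \tfrac12 h^T \ddot\ell_{\theta_0}(x) h.
\]
It may be $-\infty$, so there is no useful bound on its absolute value. However,
conditions (a) and (b) imply that, for all such $x$ and $h$,
\begin{equation}
\label{eq:key}
  R(h,x) \le 2 \norm{h}^2 \, b(x) \rho(x)^2 \min \{ 1, \rho(x) \norm{h} \}.
\end{equation}
The factor multiplying $\norm{h}^2$ does not depend on the direction of $h$, is
dominated by an integrable function, and decreases to zero as
$\norm{h} \downarrow 0$. Uniformity in $h$ is thus secured before any average is
taken, and no maximal inequality is needed. The matching lower bound holds when
$\rho(x) \norm{h} \le 1$. We use it at a single point $h$ of order $n^{-1/2}$.

\section{The estimator for the GEV family}
\label{sec:GEV}

From here on, $p_\theta$ is the Lebesgue density of \eqref{eq:GEV}, set to zero
outside $S_\theta$. We work on the Gumbel scale. The function
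\begin{equation}
\label{eq:Q}
  Q_\theta(y) = \mu + \sigma \int_0^y e^{\gamma t} \, \diff t, \qquad y \in \R,
\end{equation}
is an increasing bijection from $\R$ onto $S_\theta$. Its inverse,
\begin{equation}
\label{eq:y}
  y_\theta(x) = \int_0^{(x-\mu)/\sigma} \frac{\diff t}{1 + \gamma t},
\end{equation}
is smooth in $(\theta,x)$ on the open set where $x \in S_\theta$. On that set,
\begin{equation}
\label{eq:ell}
  G_\theta(x) = \exp \{ -e^{-y_\theta(x)} \}, \qquad
  \ell_\theta(x) = -\log\sigma - (1+\gamma) \, y_\theta(x) - e^{-y_\theta(x)}.
\end{equation}
Under $P$, therefore, the variable $y_{\theta_0}$ has the Gumbel density
$\exp(-y - e^{-y})$, and $P \abs{\ell_{\theta_0}} < \infty$. The parameter is
identifiable, because $G_\theta$ determines $Q_\theta$, while
$Q_\theta(0) = \mu$ and $\log Q_\theta'(y) = \log\sigma + \gamma y$.

Let $\Theta$ be a compact subset of $(-1,\infty) \times \R \times (0,\infty)$.
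For every real $x$, we have $p_\theta(x) = \sigma^{-1} u^{1+\gamma} e^{-u}$ with
$u = -\log G_\theta(x)$, the expression being read as $0$ if
$u \in \{0,\infty\}$. The map $(\gamma,u) \mapsto u^{1+\gamma} e^{-u}$ is
continuous on $(-1,\infty) \times [0,\infty]$, and $G_\theta(x)$ is continuous
in $\theta$. Hence $\theta \mapsto \ell_\theta(x)$ is a continuous map from
$\Theta$ into $[-\infty,\infty)$ and, by compactness of
$\Theta \times [0,\infty]$,
\begin{equation}
\label{eq:M}
  M = \sup_{\theta \in \Theta} \, \sup_{x \in \R} \ell_\theta(x) < \infty.
\end{equation}
In particular, the likelihood attains its maximum on $\Theta$.

\begin{proposition}[Consistency]
\label{prop:cons}
Let $\Theta \subset (-1,\infty) \times \R \times (0,\infty)$ be compact and let
$X_1, X_2, \ldots$ be independent with distribution $G_{\theta_0}$, where
$\theta_0 \in \Theta$. Every sequence of maximum likelihood estimators over
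$\Theta$ converges to $\theta_0$ almost surely.
\end{proposition}

\begin{proof}
Let $\theta \in \Theta \setminus \{\theta_0\}$. Jensen's inequality and
identifiability give $P \ell_\theta < P \ell_{\theta_0}$. For an open ball $U$
centred at $\theta$, put $\ell_U = \sup_{\theta' \in U \cap \Theta} \ell_{\theta'}$.
By continuity, $\ell_U$ is measurable and decreases to $\ell_\theta$ as $U$
shrinks. Since $\ell_U \le M$, monotone convergence gives
$P \ell_U < P \ell_{\theta_0}$ if $U$ is small enough.

Given $\eps > 0$, cover the compact set
$\{ \theta \in \Theta : \norm{\theta - \theta_0} \ge \eps \}$ by finitely many
such balls. The strong law of large numbers applies to variables that are
bounded above. Almost surely, for all large $n$, each of the balls therefore
satisfies $\Probn \ell_U < \Probn \ell_{\theta_0} \le \Probn \ell_{\hat\theta_n}$.
None of them can then contain $\hat\theta_n$, and so
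$\norm{\hat\theta_n - \theta_0} < \eps$.
\end{proof}

\begin{theorem}[Asymptotic normality]
\label{thm:an}
Let $X_1, X_2, \ldots$ be independent with distribution $G_{\theta_0}$, where
$\theta_0 = (\gamma_0,\mu_0,\sigma_0)$ and $\gamma_0 > -1/2$. Let
$\Theta \subset (-1,\infty) \times \R \times (0,\infty)$ be a compact set with
$\theta_0$ in its interior. The Fisher information matrix $I_{\theta_0}$ is
finite and non-singular, and every sequence $\hat\theta_n$ of maximum likelihood
estimators over $\Theta$ is strongly consistent and satisfies
\[
  \sqrt{n} (\hat\theta_n - \theta_0)
  = I_{\theta_0}^{-1} \frac{1}{\sqrt n} \sum_{i=1}^n \dot\ell_{\theta_0}(X_i) + o_\Prob(1)
  \dto N_3(0, I_{\theta_0}^{-1}), \qquad n \to \infty.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:cons} gives strong consistency, and with it condition~(d)
of Proposition~\ref{prop:mle}. Lemma~\ref{lem:ab} supplies functions $b$ and
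$\rho$ with $P(b^2\rho^2) < \infty$ that satisfy (a) and~(b). Condition~(c) is
Lemma~\ref{lem:info}.
\end{proof}

\begin{remark}
Proposition~3.3 of \citet{BS17} is the case
$\Theta \subset (-1/2,\infty) \times \R \times (0,\infty)$. The requirement that
$\theta_0$ be interior to $\Theta$ is stated there just before and in
Proposition~3.1. The bound on $\gamma_0$ cannot be relaxed: with
$y = y_\theta(x)$, we have
$\partial_\mu \ell_\theta(x) = \sigma^{-1} (1 + \gamma - e^{-y}) e^{-\gamma y}$,
so the Fisher information is infinite if $-1 < \gamma_0 \le -1/2$.
\end{remark}

\section{The estimator for the Generalized Pareto family}
\label{sec:GP}

Fix $\mu = 0$ in \eqref{eq:y} and write $\theta = (\gamma,\sigma)$. The
Generalized Pareto distribution function is
$H_\theta(x) = 1 - e^{-y_\theta(x)}$, for positive $x$ with
$\sigma + \gamma x > 0$. Its likelihood theory is well developed, also for
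threshold exceedances; see \citet{DFH04} and \citet{DPR23}. For samples from the
model itself, our proofs give Proposition~\ref{prop:cons} and
Theorem~\ref{thm:an}, with $\Theta \subset (-1,\infty) \times (0,\infty)$ compact
and a bivariate limit, after the following changes.

On the sample space $(0,\infty)$, the density
$\sigma^{-1} \{1 - H_\theta(x)\}^{1+\gamma}$ is continuous in $\theta$ and at
most $1/\sigma$. The log-density is \eqref{eq:ell} without its last term, and
$y_{\theta_0}$ is standard exponential under $P$. The proofs of
Proposition~\ref{prop:cons} and Lemma~\ref{lem:ab} therefore carry over, with
Lemma~\ref{lem:ext} restricted to $\mu = \mu_0 = 0$. In the proof of
Lemma~\ref{lem:info}, take $x_1 = 0$, where $H_\theta$ vanishes for all
$\theta$, and use $\abs{1 - H_\theta(x)} \le e^{1-y}$ at the upper endpoint. The
last paragraph of that proof applies with $y > 0$ and without $v_2$.

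\appendix

\section{Proof of Proposition~\ref{prop:mle}}
\label{app:mle}

We begin with \eqref{eq:key}. Fix $x \in S_{\theta_0}$ and $h \ne 0$ with
$\theta_0 + h \in \Theta$, and put $s = \rho(x) \norm{h}$. Apply
\eqref{eq:cauchy} to the holomorphic function in~(a), for which $c_0 = 0$,
$c_1 = h^T \dot\ell_{\theta_0}(x)$ and
$c_2 = \frac12 h^T \ddot\ell_{\theta_0}(x) h$. If $s \le 1$, the Taylor series
converges at $t = 1$, and
\begin{equation}
\label{eq:near}
  \abs{R(h,x)} \le b(x) \sum_{j \ge 3} (s/2)^j \le b(x) \, s^3/4.
\end{equation}
If $s > 1$, then condition~(b) gives
\[
  R(h,x) \le b(x) + \abs{c_1} + \abs{c_2}
  \le b(x) \, (1 + s/2 + s^2/4) \le 2 \, b(x) \, s^2.
\]
In both cases, \eqref{eq:key} holds.

Next, we average over the sample. Define
\begin{align*}
  L_n(h) &= \Probn (\ell_{\theta_0+h} - \ell_{\theta_0}), \qquad
  q_n(h) = h^T \, \Probn \dot\ell_{\theta_0} - \tfrac12 h^T I_{\theta_0} h, \\
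  K_n(\delta) &= 2 \, \Probn \{ b \rho^2 \min(1, \delta\rho) \}
  + \tfrac12 \norm{ \Probn \ddot\ell_{\theta_0} + I_{\theta_0} }.
\end{align*}
By \eqref{eq:key} and \eqref{eq:near}, almost surely, for all $h$ with
$\theta_0 + h \in \Theta$,
\begin{align}
\label{eq:upper}
  L_n(h) &\le q_n(h) + \norm{h}^2 K_n(\norm{h}), \\
\label{eq:lower}
  L_n(h) &\ge q_n(h) - \norm{h}^2 K_n(\norm{h})
  \qquad \text{if } \norm{h} \max_{i \le n} \rho(X_i) \le 1.
\end{align}
For fixed $\delta > 0$, the law of large numbers and (c) show that
$K_n(\delta)$ converges to $2 P \{ b\rho^2 \min(1,\delta\rho) \}$. This limit
tends to zero as $\delta \downarrow 0$, by dominated convergence. As $K_n$ is
non-decreasing, it follows that $K_n(\delta_n) = o_\Prob(1)$ for every random
sequence $0 \le \delta_n = o_\Prob(1)$.

Finally, we compare $\hat h_n = \hat\theta_n - \theta_0$ with
$\tilde h_n = I_{\theta_0}^{-1} \Probn \dot\ell_{\theta_0}$, the maximizer of
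$q_n$. By (c) and the central limit theorem,
$\sqrt n \, \tilde h_n \dto N_k(0, I_{\theta_0}^{-1})$. Moreover,
$\max_{i \le n} \rho(X_i) = o_\Prob(\sqrt n)$, because $P \rho^2 < \infty$
implies $n P(\rho > \eta \sqrt n) \to 0$ for every $\eta > 0$. With probability
tending to one, therefore, $\theta_0 + \tilde h_n \in \Theta$ and
\eqref{eq:lower} applies to $\tilde h_n$. On that event,
\[
  q_n(\tilde h_n) - \eps_n \norm{\tilde h_n}^2
  \le L_n(\tilde h_n) \le L_n(\hat h_n)
  \le q_n(\hat h_n) + \eps_n \norm{\hat h_n}^2,
\]
where $\eps_n = K_n(\norm{\hat h_n} + \norm{\tilde h_n})$ is $o_\Prob(1)$ by~(d).
Put $d_n = \hat h_n - \tilde h_n$ and let $\lambda > 0$ be the smallest
eigenvalue of $I_{\theta_0}$. Since
$q_n(\tilde h_n) - q_n(\hat h_n) = \frac12 d_n^T I_{\theta_0} d_n$, we obtain
\[
  \tfrac12 \lambda \norm{d_n}^2
  \le \eps_n \bigl( \norm{\tilde h_n}^2 + \norm{\hat h_n}^2 \bigr)
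  \le \eps_n \bigl( 3 \norm{\tilde h_n}^2 + 2 \norm{d_n}^2 \bigr).
\]
With probability tending to one, also $\eps_n \le \lambda/8$, and then
$\norm{d_n}^2 \le 12 \lambda^{-1} \eps_n \norm{\tilde h_n}^2$. Thus
$d_n = o_\Prob(n^{-1/2})$, which is \eqref{eq:an}.
\qed

\section{Log-density and Fisher information of the GEV family}
\label{app:GEV}

Throughout, $\theta_0$ and $\Theta$ are as in Theorem~\ref{thm:an}. For
$x \in S_{\theta_0}$, we write $y = y_{\theta_0}(x)$, and we define the ball
$B(x)$ by means of
\begin{equation}
\label{eq:rho}
  \rho(x) = C \, (1 + \abs{y})^2 \, (1 + e^{-\gamma_0 y}),
  \qquad
  C = 8e \, (1 + 3\sigma_0) (1 + \abs{\gamma_0}) / \sigma_0.
\end{equation}
Since $C \ge \max(2, 4/\sigma_0)$, every $\theta \in B(x)$ satisfies
\begin{equation}
\label{eq:small}
  \norm{\theta - \theta_0} \le \min \{ \sigma_0/2, \, 1/(1 + \abs{y}) \}.
\end{equation}

\begin{lemma}[Holomorphic extension]
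\label{lem:ext}
For every $x \in S_{\theta_0}$, there is a holomorphic function $\varphi$ on
$B(x)$ with $\abs{\varphi} \le 1$ such that, for all real $\theta \in B(x)$, we
have $x \in S_\theta$ and $y_\theta(x) = y + \varphi(\theta)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:Q} defines $Q_\theta(y)$ as an entire function of $\theta$. By
\eqref{eq:small}, $\sigma$ does not vanish on $B(x)$, so
\[
  \zeta = \zeta(\theta) = \frac{Q_{\theta_0}(y) - Q_\theta(y)}{\sigma e^{\gamma y}}
\]
is holomorphic there. Let $\theta \in B(x)$ and
$\delta = \norm{\theta - \theta_0}$. For $t$ between $0$ and $y$, we have
$\abs{(\gamma - \gamma_0) t} \le 1$ and
$e^{\gamma_0 t} \le 1 + e^{\gamma_0 y}$. As $\abs{\sigma} \le 3\sigma_0/2$, and
as $\abs{e^w - 1} \le 2 \abs{w}$ for $\abs{w} \le 1$,
\[
  \abs{\sigma e^{\gamma t} - \sigma_0 e^{\gamma_0 t}}
  = e^{\gamma_0 t} \, \bigl\lvert \sigma - \sigma_0 + \sigma (e^{(\gamma-\gamma_0) t} - 1) \bigr\rvert
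  \le \delta \, (1 + 3\sigma_0 \abs{y}) (1 + e^{\gamma_0 y}).
\]
Integrating over $t$ and adding $\abs{\mu - \mu_0} \le \delta$, we get
\[
  \abs{Q_\theta(y) - Q_{\theta_0}(y)}
  \le \delta \, (1 + 3\sigma_0) (1 + \abs{y})^2 (1 + e^{\gamma_0 y}).
\]
Further, $\abs{\sigma e^{\gamma y}} \ge \sigma_0 e^{\gamma_0 y}/(2e)$. In view of
\eqref{eq:rho},
\[
  \abs{\zeta} \le \frac{\delta \, \rho(x)}{4 (1 + \abs{\gamma_0})}
  \le \frac{1}{2 (1 + \abs{\gamma_0})}.
\]
Since $\abs{\gamma} \le 1 + \abs{\gamma_0}$, both $\abs{\zeta}$ and
$\abs{\gamma\zeta}$ are at most $1/2$. Hence
\[
  \varphi = \int_0^\zeta \frac{\diff t}{1 + \gamma t}
  = \zeta \sum_{j \ge 0} \frac{(-\gamma\zeta)^j}{j+1}
\]
is holomorphic on $B(x)$, and $\abs{\varphi} \le 2 \abs{\zeta} \le 1$. If
$\theta$ is real, then $\int_0^\varphi e^{\gamma t} \, \diff t = \zeta$, because
\eqref{eq:Q} and \eqref{eq:y} are inverse to each other. Therefore
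\[
  Q_\theta(y + \varphi)
  = Q_\theta(y) + \sigma e^{\gamma y} \int_0^\varphi e^{\gamma t} \, \diff t
  = Q_{\theta_0}(y) = x. \qedhere
\]
\end{proof}

\begin{lemma}[Bounds on the log-density]
\label{lem:ab}
Conditions (a) and (b) of Proposition~\ref{prop:mle} hold with $\rho$ as in
\eqref{eq:rho} and $b(x) = C' (1 + \abs{y} + e^{-y})$, for a sufficiently large
constant $C'$. Moreover, $P(b^2 \rho^2) < \infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell} and Lemma~\ref{lem:ext}, for real $\theta \in B(x)$,
\[
  \ell_\theta(x) - \ell_{\theta_0}(x)
  = -\log(\sigma/\sigma_0) - (\gamma - \gamma_0) y - (1+\gamma) \varphi
  - e^{-y} (e^{-\varphi} - 1).
\]
With the principal branch of the logarithm, the right-hand side is holomorphic
on $B(x)$. By \eqref{eq:small}, its four terms have modulus at most $1$, $1$,
$2 + \abs{\gamma_0}$ and $2e^{-y}$. This gives~(a). By \eqref{eq:ell} and
\eqref{eq:M}, for every $\theta \in \Theta$,
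\[
  \ell_\theta(x) - \ell_{\theta_0}(x)
  \le M + \log\sigma_0 + (1+\gamma_0) y + e^{-y},
\]
which gives~(b). Finally, $P(b^2\rho^2)$ is a multiple of
\[
  \int_\R (1 + \abs{y} + e^{-y})^2 \, (1 + \abs{y})^4 \, (1 + e^{-\gamma_0 y})^2
  \exp(-y - e^{-y}) \, \diff y.
\]
The integrand decays doubly exponentially as $y \to -\infty$, and it is of order
$y^6 \{ e^{-y} + e^{-(1+2\gamma_0) y} \}$ as $y \to +\infty$. Since
$\gamma_0 > -1/2$, the integral is finite.
\end{proof}

\begin{lemma}[Fisher information]
\label{lem:info}
Condition (c) of Proposition~\ref{prop:mle} holds.
\end{lemma}

\begin{proof}
For $x \in S_{\theta_0}$, let $\dot G(x)$ and $\ddot G(x)$ be the gradient and
the Hessian of $\theta \mapsto G_\theta(x)$ at $\theta_0$. By
Lemma~\ref{lem:ext}, this function extends to $B(x)$ as $e^{-w}$, where
$w = e^{-y-\varphi}$. From $\abs{\varphi} \le 1$, we get $\abs{w} \le e^{1-y}$
and $\operatorname{Re} w \ge c \, e^{-y}$, with $c = e^{-1} \cos 1 > 0$. Thus
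$\abs{e^{-w}} \le \exp(-c \, e^{-y})$ and
$\abs{1 - e^{-w}} \le \abs{w} \le e^{1-y}$. Applying \eqref{eq:deriv} to both
functions gives
\[
  \norm{\dot G(x)} + \norm{\ddot G(x)}
  \le \rho(x)^2 \min \{ \exp(-c \, e^{-y}), \, e^{1-y} \}.
\]
Because $\gamma_0 > -1/2$, the bound tends to zero as $y \to \pm\infty$, that
is, as $x$ approaches either end of $S_{\theta_0}$.

Let $x_1 < x_2$ be points of $S_{\theta_0}$. The density is smooth in
$(\theta,x)$ near $\{\theta_0\} \times [x_1,x_2]$, so the identity
$G_\theta(x_2) - G_\theta(x_1) = \int_{x_1}^{x_2} p_\theta(x) \, \diff x$ may be
differentiated twice under the integral sign:
\[
  \dot G(x_2) - \dot G(x_1) = \int_{x_1}^{x_2} \dot\ell_{\theta_0} \, \diff P,
  \qquad
  \ddot G(x_2) - \ddot G(x_1)
  = \int_{x_1}^{x_2} \bigl( \ddot\ell_{\theta_0} + \dot\ell_{\theta_0} \dot\ell_{\theta_0}^T \bigr) \, \diff P.
\]
Both integrands are $P$-integrable, by Lemma~\ref{lem:ab} and \eqref{eq:deriv}.
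Letting $x_1$ and $x_2$ tend to the ends of $S_{\theta_0}$ yields
$P \dot\ell_{\theta_0} = 0$ and $P \ddot\ell_{\theta_0} = -I_{\theta_0}$.

Suppose that $v^T I_{\theta_0} v = 0$ for some $v \in \R^3$. Then
$v^T \dot\ell_{\theta_0} = 0$ almost surely, so $v^T \dot G$ is constant on
$S_{\theta_0}$, and hence zero. Since $G_\theta(Q_\theta(y))$ does not depend on
$\theta$, the chain rule gives $\dot G(x) = -p_{\theta_0}(x) \, \dot Q(y)$, where
$\dot Q(y)$ is the gradient of $\theta \mapsto Q_\theta(y)$ at $\theta_0$.
Consequently,
\[
  0 = v^T \dot Q(y)
  = v_2 + \int_0^y (v_3 + \sigma_0 v_1 t) \, e^{\gamma_0 t} \, \diff t
  \qquad \text{for all } y \in \R.
\]
Setting $y = 0$ gives $v_2 = 0$, and differentiating in $y$ gives
$v_1 = v_3 = 0$. So $I_{\theta_0}$ is non-singular.
\end{proof}

\end{document}
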